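\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of boundary null controllability]{A short proof of boundary null controllability for the heat equation with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 93B05; Secondary: 35K05, 93B07.}
\keywords{Null controllability, dynamic boundary conditions, surface diffusion, Carleman estimate, time iteration.}

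\begin{document}

\begin{abstract}
Chorfi, El Guermai, Khoutaibi and Maniar showed that the heat equation with dynamic boundary conditions can be driven to rest in any positive time from any open part of the boundary, even in the presence of decaying source terms. We give a short, self-contained proof. It consists of a Carleman estimate with a bounded weight, in which the surface equation enters only through two energy identities, an interpolation inequality, and a time iteration. The proof needs no regularity beyond $H^2$, applies to $C^2$ domains, and gives the observability constant $\e^{C(1+1/T)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain whose boundary $\Gamma$ is of class $C^2$, and let $\Gamma^0\ne\emptyset$ be relatively open in $\Gamma$. For $T>0$ and $E\subset\overline\Omega$ we write $E_T=(0,T)\times E$. Given $d,\delta>0$, we study the system
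\begin{equation}\label{eq:sys}
\begin{cases}
\partial_t y-d\Delta y=f &\text{in }\Omega_T,\\
\partial_t y_\Gamma-\delta\Delta_\Gamma y_\Gamma+d\partial_\nu y=\mathbf 1_{\Gamma^0}v+g &\text{on }\Gamma_T,\\
y_\Gamma=y_{|\Gamma} &\text{on }\Gamma_T,\\
(y,y_\Gamma)|_{t=0}=Y_0 &\text{in }\Omega\times\Gamma.
\end{cases}
\end{equation}
Here $\nu$ is the outer unit normal, $\Delta_\Gamma$ is the Laplace--Beltrami operator, $f$ and $g$ are given sources, and $v$ is the control. The initial state $Y_0$ is any element of $L^2(\Omega)\times L^2(\Gamma)$.

Our purpose is to give a simple proof that \eqref{eq:sys} is null controllable at every time $T>0$. This is the main result of Chorfi, El Guermai, Khoutaibi and Maniar \cite[Theorem 4.1]{CGKM}, who assume that $\Gamma$ is of class $C^{3,1}$.

Controllability from an interior subdomain goes back to Maniar, Meyries and Schnaubelt \cite{MMS}, who extended the Carleman estimate of Fursikov and Imanuvilov \cite{FI,Im} to these boundary conditions. By enlarging the domain, they also deduced from it a boundary control result for more regular initial states. The proof in \cite{CGKM} rests on a new Carleman estimate with weights that are singular in time. There, the bulk equation and the surface equation are both conjugated and split, and the twenty-five resulting cross products are estimated. A normal derivative then remains on the control region, and it is absorbed by means of weighted $H^4$ estimates. We know of no other proof of the full statement. See the survey \cite{CM} for further results, and \cite{Bu,MOZ} for related elliptic Carleman estimates and spectral inequalities.

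We aim first at much less than observability. For solutions $\Phi=(\varphi,\varphi_\Gamma)$ of the homogeneous system and small $h>0$, we prove
\begin{equation}\label{eq:goal}
\|\Phi(h)\|^2\le \e^{2K/h}\int_{\Gamma^0_h}\varphi_\Gamma^2+\e^{-2/h}\|\Phi(0)\|^2 .
\end{equation}
Allowing the last term simplifies the argument in three ways:
\begin{itemize}
\item a bounded weight suffices. The Carleman computation reduces to four integrations by parts in the bulk, and the surface equation is used only through two energy identities;
\item the normal derivative need not be absorbed. It is interpolated between the observation and the initial state, so that the $H^4$ theory disappears and a $C^2$ boundary is enough;
\item a single recursion turns \eqref{eq:goal} into the null control, the treatment of the sources, the decay of the state and the bound on the cost.
\end{itemize}

The ingredients have known origins. The spatial weight and the splitting in the bulk are those of \cite{FI,Im}. Weights that are quadratic in time are classical for the lateral Cauchy problem \cite{HIY,Ya}. That surface diffusion controls the unfavorable tangential term was observed in \cite{MMS}, and the normal derivative is expressed through the boundary equation as in \cite{CGKM}. The recursion combines the iteration of Lebeau and Robbiano \cite{LR}, in the form given by Miller \cite{Mi}, with the source term method of Liu, Takahashi and Tucsnak \cite{LTT}; see also \cite{Ma}.

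One point of the statement needs care. In \cite[Theorem 4.1]{CGKM}, the same parameter $s$ appears in the weight of the sources and in the weight of the controlled state. We prove that estimate as printed when $T<1$. For $T\ge1$ it is false as printed, because the state would have to decay too fast. For every $T$, Theorem \ref{thm:main} gives the estimate with any fraction $\vartheta<1$ of the exponential rate of the sources, and Remark \ref{rem:sharp} shows that $\vartheta=1$ is impossible.

Section \ref{sec:well} collects the facts we need on the semigroup. The Carleman estimate is proved in Section \ref{sec:car}. In Section \ref{sec:null} we derive \eqref{eq:goal} and then the controllability theorem.

\section{Wellposedness and regularity}\label{sec:well}

\subsection{Notation}
All functions are real valued. We set $\LL=L^2(\Omega)\times L^2(\Gamma)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$, and
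\[
\HH^k=\{(u,u_\Gamma)\in H^k(\Omega)\times H^k(\Gamma): u_\Gamma=u_{|\Gamma}\},\qquad k=1,2.
\]
For elements of $\HH^k$ we usually write $u$ for $u_\Gamma$. On $\Gamma$, the symbol $\nabla u$ denotes the trace of the full gradient, so that $|\nabla u|^2=|\nabla_\Gamma u|^2+(\partial_\nu u)^2$. The Lebesgue and surface measures are omitted from integrals. Unless stated otherwise, the positive constants $c$ and $C$ depend only on $\Omega,\Gamma^0,d,\delta$.

\subsection{Regularity estimates}
The generator of \eqref{eq:sys} is
\[
\A(u,u_\Gamma)=(d\Delta u,\ \delta\Delta_\Gamma u_\Gamma-d\partial_\nu u),\qquad D(\A)=\HH^2 .
\]
The next fact is \cite[Proposition 2.1]{MMS}. We include a proof to make clear that a $C^2$ boundary suffices.

\begin{proposition}\label{prop:A}
The operator $\A$ is self-adjoint and nonpositive on $\LL$, and its graph norm is equivalent to the norm of $\HH^2$.
\end{proposition}

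\begin{proof}
The form $d\int_\Omega|\nabla u|^2+\delta\int_\Gamma|\nabla_\Gamma u|^2$ on $\HH^1$ is closed and densely defined. Let $-\widetilde\A$ be the associated self-adjoint operator. Green's formula gives $\A\subset\widetilde\A$.

Conversely, let $\widetilde\A(u,u_\Gamma)=(f,g)$. Then $d\Delta u=f$, so $u$ has a weak normal derivative in $H^{-1/2}(\Gamma)$, and $\delta\Delta_\Gamma u_\Gamma=g+d\partial_\nu u$. Since $1-\Delta_\Gamma:H^r(\Gamma)\to H^{r-2}(\Gamma)$ is an isomorphism for $0\le r\le2$, we get $u_\Gamma\in H^{3/2}(\Gamma)$. Regularity for the Dirichlet problem \cite[Chapter 2]{Gr} gives $u\in H^2(\Omega)$. Hence $\partial_\nu u\in H^{1/2}(\Gamma)$, and so $u_\Gamma\in H^2(\Gamma)$. The norms are equivalent by the open mapping theorem.
\end{proof}

By the spectral theorem, $\e^{t\A}$ is a contraction and
\begin{equation}\label{eq:smooth}
\|\A^j\e^{t\A}\Phi_0\|\le j!\,t^{-j}\|\Phi_0\|,\qquad t>0,\ j\in\mathbb N,\ \Phi_0\in\LL .
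\end{equation}
For $\F=(f,g)\in L^1(0,T;\LL)$ and $v\in L^2(\Gamma^0_T)$, the mild solution $Y=(y,y_\Gamma)\in C([0,T];\LL)$ of \eqref{eq:sys} is
\begin{equation}\label{eq:mild}
Y(t)=\e^{t\A}Y_0+\mathcal T_tv+\int_0^t\e^{(t-t')\A}\F(t')\dd t',
\end{equation}
where $\mathcal T_tv=\int_0^t\e^{(t-t')\A}(0,\mathbf 1_{\Gamma^0}v(t'))\dd t'$. If $(\varphi,\varphi_\Gamma)(t)=\e^{t\A}\Phi_0$, then $\mathcal T_h^*\Phi_0$ is the restriction of $\varphi_\Gamma(h-\cdot)$ to $\Gamma^0_h$. In particular,
\begin{equation}\label{eq:adj}
\|\mathcal T_h^*\Phi_0\|_{L^2(\Gamma^0_h)}^2=\int_{\Gamma^0_h}\varphi_\Gamma^2 .
\end{equation}

\section{The Carleman estimate}\label{sec:car}

Fix a nonempty relatively open set $\gamma\subset\Gamma$ with $\overline\gamma\subset\Gamma^0$. We begin with the classical weight of \cite{FI,Im} and recall its construction.

\begin{lemma}\label{lem:eta}
There is $\eta\in C^2(\overline\Omega)$ such that $\nabla\eta\ne0$ in $\overline\Omega$ and $\nabla\eta=-|\nabla\eta|\nu$ on $\Gamma\setminus\gamma$.
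\end{lemma}

\begin{proof}
Take $\rho\in C^2(\R^N)$ with $\rho=0$ and $\partial_\nu\rho<0$ on $\Gamma$. Let $\chi_0\in C_c^\infty(\Omega)$ equal $1$ near the critical points of $\rho$ in $\Omega$. By Sard's theorem, $\nabla\rho$ has arbitrarily small regular values $\ell\in\R^N$. For such an $\ell$, small enough, the critical points of $\eta_0=\rho-\chi_0\,\ell\cdot x$ in $\overline\Omega$ lie in the interior of $\{\chi_0=1\}$ and are nondegenerate. They are therefore finite in number.

Choose an open ball $\mathcal B$ centered on $\gamma$ such that $\mathcal B\cap\Gamma\subset\gamma$ and $\nabla\eta_0\neq0$ in $\mathcal B$. The open set $\Omega\cup\mathcal B$ is connected, and it remains so when finitely many points are removed. Moving the critical points one at a time by flows along arcs, we obtain a smooth diffeomorphism $\Psi$ of $\R^N$ that sends all of them into $\mathcal B\setminus\overline\Omega$ and is the identity outside a compact subset of $\Omega\cup\mathcal B$. Then $\eta=\eta_0\circ\Psi^{-1}$ has no critical point in $\overline\Omega$, and it equals $\rho$ near $\Gamma\setminus\gamma$.
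\end{proof}

For $\lambda>0$, let
\[
\xi=\e^{\lambda\eta},\qquad m=2\lambda^2\xi|\nabla\eta|^2\in C^1(\overline\Omega),\qquad \mu=m-\Delta\xi .
\]
Then $\nabla^2\xi=\lambda^2\xi\,\nabla\eta\otimes\nabla\eta+\lambda\xi\nabla^2\eta$ and $\mu=\lambda^2\xi|\nabla\eta|^2-\lambda\xi\Delta\eta$. Since $\nabla\eta\ne0$, we can fix $\lambda$ so large that, in $\overline\Omega$ and for all $z\in\R^N$,
\begin{equation}\label{eq:convex}
2\nabla^2\xi(z,z)+\mu|z|^2\ge c|z|^2,\qquad 2\nabla^2\xi(\nabla\xi,\nabla\xi)-\mu|\nabla\xi|^2\ge c .
\end{equation}
We work on $I=(-1,1)$, $Q=I\times\Omega$ and $\Sigma=I\times\Gamma$, with the weight
\[
\alpha(t,x)=\xi(x)-Mt^2,\qquad\text{where } L=\max_{\overline\Omega}\xi,\quad M=4(L+2).
\]
It satisfies
\begin{equation}\label{eq:alpha}
-Mt^2\le\alpha\le L,\qquad\text{and}\qquad \alpha\le-2\quad\text{if }|t|\ge\tfrac12 .
\end{equation}
The parameter $\sigma$ below will come from rescaling a short time interval to $I$.

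\begin{lemma}[Carleman estimate]\label{lem:car}
There are $C>0$ and $0<\eps\le\min(1,1/d)$ with the following property. If $\sigma\ge1$, $\tau=\sigma/\eps$ and $U=(u,u_\Gamma)\in C^1_c(I;\HH^2)$, then
\[
\int_I\|\e^{\tau\alpha}U\|^2\le C\int_I\|\e^{\tau\alpha}(\sigma\partial_tU-d^{-1}\A U)\|^2+C\int_{I\times\gamma}\e^{2\tau\alpha}\big(u^2+|\nabla u|^2\big).
\]
\end{lemma}

\begin{proof}
The number $\eps$ is chosen at the end, and until then $c$ and $C$ do not depend on it. Note that $\sigma=\eps\tau$ and $\tau^{-1}\le\eps$. Put $\kappa=\delta/d$, $w=\e^{\tau\alpha}u$, and
\[
f=\sigma u_t-\Delta u\ \text{ in }Q,\qquad g=\sigma u_t-\kappa\Delta_\Gamma u+\partial_\nu u\ \text{ on }\Sigma,
\]
so that $(f,g)=\sigma\partial_tU-d^{-1}\A U$. We compare the four quantities
\begin{gather*}
\mathcal E=\int_Q\big(\tau|\nabla w|^2+\tau^3w^2\big),\qquad
\mathcal D=\int_\Sigma\big(\tau(\partial_\nu w)^2+\tau^3w^2\big),\\
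\mathcal J=\int_\Sigma\big(\tau^{-1}\sigma^2w_t^2+\tau|\nabla_\Gamma w|^2\big),\\
\mathcal R=\int_Q\e^{2\tau\alpha}f^2+\int_\Sigma\e^{2\tau\alpha}g^2+\int_{I\times\gamma}\big(\tau|\nabla w|^2+\tau^3w^2\big).
\end{gather*}

\smallskip
\noindent\textbf{Step 1. The bulk equation.}
Let $q=|\nabla\xi|^2-2M\eps t$ and
\[
P_1w=\sigma w_t+2\tau\nabla\xi\cdot\nabla w+\tau mw,\qquad P_2w=-\Delta w-\tau^2qw .
\]
Then $P_1w+P_2w=\e^{\tau\alpha}f+\tau\mu w$, and hence
\begin{equation}\label{eq:upper}
\int_QP_1w\,P_2w\le\frac14\int_Q(P_1w+P_2w)^2\le\mathcal R+C\eps\mathcal E .
\end{equation}
As $w$ has compact support in time, integration by parts gives
\begin{align*}
\int_Q\sigma w_t\,P_2w&=-M\eps^2\tau^3\int_Qw^2-\int_\Sigma\sigma w_t\,\partial_\nu w,\\
-2\int_Q(\nabla\xi\cdot\nabla w)\Delta w&=\int_Q\big(2\nabla^2\xi(\nabla w,\nabla w)-\Delta\xi\,|\nabla w|^2\big)\\
&\qquad+\int_\Sigma\big(\partial_\nu\xi\,|\nabla w|^2-2\partial_\nu w\,\nabla\xi\cdot\nabla w\big),\\
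-2\int_Q(\nabla\xi\cdot\nabla w)\,qw&=\int_Q\big(2\nabla^2\xi(\nabla\xi,\nabla\xi)+q\Delta\xi\big)w^2-\int_\Sigma q\,\partial_\nu\xi\,w^2,\\
\int_Qmw\,P_2w&=\int_Q\big(m|\nabla w|^2+w\nabla m\cdot\nabla w-\tau^2mqw^2\big)-\int_\Sigma mw\,\partial_\nu w .
\end{align*}
Adding these identities with the factors $1,\tau,\tau^3,\tau$, we find
\begin{align*}
\int_QP_1w\,P_2w&=\tau\int_Q\big(2\nabla^2\xi(\nabla w,\nabla w)+\mu|\nabla w|^2+w\nabla m\cdot\nabla w\big)\\
&\quad+\tau^3\int_Q\big(2\nabla^2\xi(\nabla\xi,\nabla\xi)-\mu q-M\eps^2\big)w^2+\int_\Sigma B,
\end{align*}
where
\[
B=\tau\big(\partial_\nu\xi\,|\nabla w|^2-2\partial_\nu w\,\nabla\xi\cdot\nabla w\big)-\tau^3q\,\partial_\nu\xi\,w^2-(\sigma w_t+\tau mw)\partial_\nu w .
\]
By \eqref{eq:convex} and the inequality $\tau|w||\nabla w|\le\eps(\tau|\nabla w|^2+\tau^3w^2)$, the integrals over $Q$ add up to at least $(c-C\eps)\mathcal E$. For small $\eps$, \eqref{eq:upper} therefore yields
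\begin{equation}\label{eq:s1}
c\,\mathcal E+\int_\Sigma B\le\mathcal R .
\end{equation}

\smallskip
\noindent\textbf{Step 2. The boundary terms.}
On $\Gamma\setminus\gamma$ we have $\nabla\xi=-p\nu$ with $p=|\nabla\xi|\ge c$, so that
\[
B=\tau p(\partial_\nu w)^2+\tau^3pqw^2-\tau p|\nabla_\Gamma w|^2-(\sigma w_t+\tau mw)\partial_\nu w .
\]
For small $\eps$ we also have $q\ge c$. Young's inequality then gives, on $I\times(\Gamma\setminus\gamma)$,
\[
B\ge c\big(\tau(\partial_\nu w)^2+\tau^3w^2\big)-C\big(\tau^{-1}\sigma^2w_t^2+\tau|\nabla_\Gamma w|^2\big).
\]
On $I\times\gamma$ we use only that $|B|\le\tau^{-1}\sigma^2w_t^2+C(\tau|\nabla w|^2+\tau^3w^2)$. The part of $\mathcal D$ coming from $I\times\gamma$ is at most $\mathcal R$. Thus
\begin{equation}\label{eq:s2}
\int_\Sigma B\ge c\,\mathcal D-C\mathcal J-C\mathcal R .
\end{equation}

\smallskip
\noindent\textbf{Step 3. The surface equation.}
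Set $G=\sigma w_t-\kappa\Delta_\Gamma w$ on $\Sigma$. By the definition of $g$,
\begin{align*}
G&=\e^{\tau\alpha}g-\partial_\nu w+\big(\tau\partial_\nu\xi-\kappa\tau\Delta_\Gamma\xi-2M\eps\tau^2t\big)w\\
&\quad+\kappa\,\nabla_\Gamma\xi\cdot\big(\tau^2w\nabla_\Gamma\xi-2\tau\nabla_\Gamma w\big).
\end{align*}
The coefficient of $w$ in the first line is at most $C\eps\tau^2$ in absolute value, and the second line vanishes outside $I\times\gamma$. Hence
\[
\tau^{-1}\int_\Sigma G^2\le C\eps^2\mathcal D+C\mathcal R .
\]
Multiplying the definition of $G$ by $\sigma w_t$ and by $w$, we obtain the energy identities
\[
\int_\Sigma\sigma^2w_t^2=\int_\Sigma G\,\sigma w_t,\qquad \kappa\int_\Sigma|\nabla_\Gamma w|^2=\int_\Sigma Gw .
\]
The first gives $\int_\Sigma\sigma^2w_t^2\le\int_\Sigma G^2$. In the second we use $\tau Gw\le\eps\tau^3w^2+(\eps\tau)^{-1}G^2$. It follows that
\begin{equation}\label{eq:s3}
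\mathcal J\le C\eps\mathcal D+C(\eps\tau)^{-1}\int_\Sigma G^2\le C\eps\mathcal D+C\eps^{-1}\mathcal R .
\end{equation}

\smallskip
\noindent\textbf{Step 4. Conclusion.}
By \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3}, we have $c(\mathcal E+\mathcal D)\le C\eps\mathcal D+C\eps^{-1}\mathcal R$. Fix $\eps$ small enough to absorb the first term on the right. The lemma follows on dividing by $\tau^3$, since $|\nabla w|\le C\e^{\tau\alpha}(|\nabla u|+\tau|u|)$.
\end{proof}

\section{Boundary null controllability}\label{sec:null}

We first prove the approximate observability inequality \eqref{eq:goal}.

\begin{proposition}\label{prop:obs}
There are $K>0$ and $h_0\in(0,1]$, depending only on $\Omega,\Gamma^0,d,\delta$, such that for all $h\in(0,h_0]$ and $\Phi_0\in\LL$,
\begin{equation}\label{eq:obs}
\|\e^{h\A}\Phi_0\|^2\le\e^{2K/h}\|\mathcal T_h^*\Phi_0\|_{L^2(\Gamma^0_h)}^2+\e^{-2/h}\|\Phi_0\|^2 .
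\end{equation}
\end{proposition}

\begin{proof}
Let $h\le3/d$ and $\sigma=3/(dh)\ge1$. With $\eps$ from Lemma \ref{lem:car}, put $\tau=\sigma/\eps$, so that $\tau\ge1/h$. The function
\[
U(t)=(u,u_\Gamma)(t)=\e^{(t+2)h\A/3}\Phi_0
\]
solves $\sigma\partial_tU=d^{-1}\A U$, and $U(1)=\e^{h\A}\Phi_0$. By \eqref{eq:smooth}, $\|\partial_t^jU\|\le C\|\Phi_0\|$ on $I$ for $j\le3$. Since $\A\partial_t^jU=d\sigma\partial_t^{j+1}U$, Proposition \ref{prop:A} gives
\begin{equation}\label{eq:H2}
\|\partial_t^jU(t)\|_{\HH^2}\le C\sigma\|\Phi_0\|,\qquad t\in I,\ j=0,1,2.
\end{equation}

\smallskip
\noindent\textbf{Step 1. Applying the Carleman estimate.}
Take $\chi\in C_c^\infty(I)$ equal to $1$ on $[-\frac12,\frac12]$. We apply Lemma \ref{lem:car} to $\chi U$, for which the source term is $\sigma\chi'U$. We use \eqref{eq:alpha}, the fact that $\|U(t)\|$ is nonincreasing, and $\int_{-1/2}^{1/2}\e^{-2M\tau t^2}\dd t\ge c\tau^{-1/2}$. This gives
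\begin{equation}\label{eq:cauchy}
c\,\tau^{-1/2}\|U(1)\|^2\le\sigma^2\e^{-4\tau}\|\Phi_0\|^2+\e^{2L\tau}\int_{I\times\gamma}\chi^2\big(u^2+|\nabla u|^2\big).
\end{equation}

\smallskip
\noindent\textbf{Step 2. Removing the derivatives.}
Take $\zeta\in C_c^2(\Gamma^0)$ equal to $1$ on $\gamma$, and let $\psi(t,x)=\chi(t)\zeta(x)$. We work in $L^2(\R\times\Gamma)$, with norm $\|\cdot\|_0$. The self-adjoint operator $\Lambda=(1-\partial_t^2-\Delta_\Gamma)^{1/2}\ge1$ satisfies $D(\Lambda^r)=H^r(\R\times\Gamma)$ for $0\le r\le2$. The integral in \eqref{eq:cauchy} is at most $\|\phi_1\|_0^2+\|\phi_2\|_0^2$, where
\[
\phi_1=\Lambda(\psi u),\qquad\phi_2=\psi\,\partial_\nu u .
\]
We claim that, for $i=1,2$,
\begin{equation}\label{eq:two}
\|\Lambda^{1/2}\phi_i\|_0\le C\sigma\|\Phi_0\|,\qquad\|\Lambda^{-2}\phi_i\|_0\le C\sigma\|u\|_{L^2(I\times\Gamma^0)} .
\end{equation}
The first bound follows from \eqref{eq:H2} and the continuity of $\partial_\nu:H^2(\Omega)\to H^{1/2}(\Gamma)$. The second is clear for $\phi_1$. For $\phi_2$, the boundary equation reads $\partial_\nu u=\kappa\Delta_\Gamma u-\sigma u_t$ with $\kappa=\delta/d$. So for every $z\in H^2(\R\times\Gamma)$,
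\[
\int_{\R\times\Gamma}\phi_2z=\int_{I\times\Gamma^0}u\,(\kappa\Delta_\Gamma+\sigma\partial_t)(\psi z)\le C\sigma\|u\|_{L^2(I\times\Gamma^0)}\|\Lambda^2z\|_0 .
\]
This proves \eqref{eq:two}.

For all $x,\varrho>0$ we have $1\le\varrho^8x^{-4}+\varrho^{-2}x$. By the spectral theorem,
\[
\|\phi_i\|_0^2\le\varrho^8\|\Lambda^{-2}\phi_i\|_0^2+\varrho^{-2}\|\Lambda^{1/2}\phi_i\|_0^2 .
\]
Choose $\varrho=\e^{(L+2)\tau}$. By \eqref{eq:adj} and a change of the time variable, $\|u\|_{L^2(I\times\Gamma^0)}^2\le d\sigma\|\mathcal T_h^*\Phi_0\|_{L^2(\Gamma^0_h)}^2$. Hence \eqref{eq:cauchy} and \eqref{eq:two} yield
\[
\|\e^{h\A}\Phi_0\|^2\le C\tau^4\Big(\e^{(10L+16)\tau}\|\mathcal T_h^*\Phi_0\|_{L^2(\Gamma^0_h)}^2+\e^{-4\tau}\|\Phi_0\|^2\Big).
\]
If $h$ is small, then $C\tau^4\le\e^{2\tau}$. This gives \eqref{eq:obs} with $K=3(5L+9)/(\eps d)$.
\end{proof}

The usual penalized duality argument turns \eqref{eq:obs} into a control statement.

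\begin{lemma}\label{lem:step}
For every $h\in(0,h_0]$ and $W\in\LL$ there is $v\in L^2(\Gamma^0_h)$ such that
\[
\|v\|_{L^2(\Gamma^0_h)}\le\e^{K/h}\|W\|,\qquad\|\e^{h\A}W+\mathcal T_hv\|\le\e^{-1/h}\|W\| .
\]
\end{lemma}

\begin{proof}
The bounded operator $\e^{2K/h}\mathcal T_h\mathcal T_h^*+\e^{-2/h}$ is coercive. Let $\Phi_0$ solve
\[
(\e^{2K/h}\mathcal T_h\mathcal T_h^*+\e^{-2/h})\Phi_0=\e^{h\A}W,
\]
and put $v=-\e^{2K/h}\mathcal T_h^*\Phi_0$. Then $\e^{h\A}W+\mathcal T_hv=\e^{-2/h}\Phi_0$. Denote the right-hand side of \eqref{eq:obs} by $S$. We have $S=\langle W,\e^{h\A}\Phi_0\rangle\le\|W\|S^{1/2}$, so $S\le\|W\|^2$. This inequality contains both bounds.
\end{proof}

We now apply the lemma on a sequence of time intervals accumulating at $T$.

\begin{proposition}\label{prop:iter}
Let $T>0$, $T_0=\min(T,h_0)$, and let $n\ge K+2$ be real. Put $a=n^2$ and $b=n^2-(K+2)n$. Suppose that $Y_0\in\LL$ and $\F=(f,g)$ satisfy
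\[
R:=\e^{a/T_0}\Big(\|Y_0\|+\int_0^T\e^{a/(T-t)}\|\F(t)\|\dd t\Big)<\infty .
\]
Then there is a control $v$ for which the solution of \eqref{eq:sys} satisfies $Y(T)=0$ and
\[
\|v\|_{L^2(\Gamma^0_T)}\le R,\qquad\|Y(t)\|\le3R\,\e^{-b/(T-t)}\quad(0\le t<T).
\]
\end{proposition}

\begin{proof}
For $k\ge0$ set
\[
r_k=(1-\tfrac1n)^kT_0,\qquad t_k=T-r_k,\qquad I_k=(t_k,t_{k+1}),\qquad |I_k|=r_k/n\le h_0 .
\]
Take $v=0$ on $(0,t_0)$. Then $\|Y(t)\|\le R\,\e^{-a/T_0}\le R\,\e^{-b/(T-t)}$ for $t\le t_0$. On $I_k$, take for $v$ the time translate of the control given by Lemma \ref{lem:step} with $h=r_k/n$ and $W=Y(t_k)$.

Let $F_k=\int_{I_k}\e^{a/(T-t)}\|\F(t)\|\dd t$, so that $\int_{I_k}\|\F\|\le\e^{-a/r_k}F_k$. By \eqref{eq:mild},
\[
\|Y(t_{k+1})\|\le\e^{-n/r_k}\|Y(t_k)\|+\e^{-a/r_k}F_k .
\]
Put $x_k=\e^{(a-n)/r_k}\|Y(t_k)\|$. Since $(a-n)/r_{k+1}=a/r_k$, the last inequality reads
\[
x_{k+1}\le x_k+F_k .
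\]
Moreover $x_0\le\e^{a/T_0}(\|Y_0\|+\int_0^{t_0}\|\F\|)$. Hence $x_k\le R$ for all $k$, and therefore
\[
\|v\|_{L^2(I_k\times\Gamma^0)}\le\e^{Kn/r_k}\|Y(t_k)\|\le R\,\e^{-(b+n)/r_k}\le R\,\e^{-1/|I_k|}\le R\,|I_k| .
\]
Summing over $k$ gives $\|v\|_{L^2(\Gamma^0_T)}\le RT_0\le R$. In particular $Y$ is continuous on $[0,T]$, and $Y(T)=\lim_kY(t_k)=0$.

Finally, let $t\in\overline{I_k}$. Then \eqref{eq:mild} gives
\[
\|Y(t)\|\le\|Y(t_k)\|+\|v\|_{L^2(I_k\times\Gamma^0)}+\e^{-a/r_k}F_k\le3R\,\e^{-(b+n)/r_k}.
\]
Since $T-t\ge(1-\frac1n)r_k$ and $(1-\frac1n)(b+n)\ge b$, we have $(b+n)/r_k\ge b/(T-t)$.
\end{proof}

\begin{remark}\label{rem:cost}
Apply Proposition \ref{prop:iter} with $n=K+2$, $\F=0$ and $Y_0=\e^{T\A}\Phi_0$. From $\langle Y(T),\Phi_0\rangle=0$ we get $\|Y_0\|^2=-\int_{\Gamma^0_T}v\,\mathcal T_T^*\Phi_0$. By \eqref{eq:adj}, every solution $(\varphi,\varphi_\Gamma)(t)=\e^{t\A}\Phi_0$ therefore satisfies
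\[
\|\e^{T\A}\Phi_0\|^2\le\e^{C(1+1/T)}\int_{\Gamma^0_T}\varphi_\Gamma^2\qquad\text{for all }T>0 .
\]
Time reversal gives the same bound for the backward system. Since $1+1/T\le2(T^{2/3}+1/T)$, this contains the observability inequality of \cite{CGKM}, whose constant is $\e^{C(T^{2/3}+1/T)}$.
\end{remark}

To state the main theorem, let $\theta(t)=1/(t(T-t))$. For $s,s'>0$, we consider the spaces $Z_\Omega$, $Z_\Gamma$ and $X_{s'}$ defined by the norms
\begin{gather*}
\|f\|_{Z_\Omega}=\|\e^{s\theta}\theta^{-3/2}f\|_{L^2(\Omega_T)},\qquad
\|g\|_{Z_\Gamma}=\|\e^{s\theta}\theta^{-3/2}g\|_{L^2(\Gamma_T)},\\
\|Y\|_{X_{s'}}=\|\e^{s't\theta(t)}Y\|_{L^2(0,T;\LL)} .
\end{gather*}
These are the spaces of \cite{CGKM}, where $s$ is the large Carleman parameter and the state is measured in $X=X_s$.

\begin{theorem}\label{thm:main}
Let $T>0$, $0<\vartheta<1$ and $s\ge4(K+2)^2(1-\vartheta)^{-2}\,T$, and put $s'=\vartheta s/T$. For all $Y_0\in\LL$, $f\in Z_\Omega$ and $g\in Z_\Gamma$, there is $v\in L^2(\Gamma^0_T)$ such that the mild solution of \eqref{eq:sys} satisfies $y(T,\cdot)=0$, $y_\Gamma(T,\cdot)=0$ and
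\begin{equation}\label{eq:main}
\|Y\|_{X_{s'}}+\|v\|_{L^2(\Gamma^0_T)}\le C\big(\|Y_0\|+\|f\|_{Z_\Omega}+\|g\|_{Z_\Gamma}\big).
\end{equation}
The constant $C$ may depend on $T,s,\vartheta$, but not on $Y_0,f,g$. If $T<1$, the choice $\vartheta=T$ gives \eqref{eq:main} with $X_{s'}=X_s$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:iter} with $a=n^2=\frac{1+\vartheta}{2}\cdot\frac sT$. The assumption on $s$ gives $n\ge K+2$ and
\[
(K+2)n\le(K+2)\sqrt{s/T}\le\frac{1-\vartheta}{2}\cdot\frac sT ,
\]
so that $b\ge s'$. Since $1/(T-t)\le T\theta(t)$ and $aT<s$, we have $\e^{a/(T-t)}\le C\e^{s\theta}\theta^{-3/2}$. By the Cauchy--Schwarz inequality, $R$ is thus bounded by the right-hand side of \eqref{eq:main}. As $t\theta(t)=1/(T-t)$, the bounds of Proposition \ref{prop:iter} give \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:sharp}
The condition $\vartheta<1$ is optimal: whatever $s,T>0$, the conclusion of Theorem \ref{thm:main} fails when $s'\ge s/T$. In particular, it fails for $s'=s$ when $T\ge1$.

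Indeed, suppose that it holds with $s'=a:=s/T$. Write $r=T-t$, fix $0\ne\zeta\in C_c^\infty(\Omega)$, and for large $k$ put
\begin{gather*}
\varphi_k=\e^{-dk^2r}\zeta(x)\cos(kx_1),\qquad f_k=\mathbf 1_{\{r<T/2\}}\,r^{-3}\e^{-2a/r}\varphi_k,\\
\omega_k(r)=\e^{-2a/r-2dk^2r},\qquad J_k=\int_0^{T/2}r^{-3}\omega_k\dd r .
\end{gather*}
With constants independent of $k$, we have $\|f_k\|_{Z_\Omega}^2\le CJ_k$ and $|(\partial_t+d\Delta)\varphi_k|\le Ck\e^{-dk^2r}$. Let $Y$ be the controlled state for $Y_0=0$, $f=f_k$ and $g=0$. Since $Y(0)=Y(T)=0$, testing the equation with $\varphi_k$ and using \eqref{eq:main} gives
\[
cJ_k\le\int_{\Omega_T}f_k\varphi_k=-\int_{\Omega_T}y\,(\partial_t+d\Delta)\varphi_k\le CkJ_k^{1/2}\Big(\int_0^T\omega_k\dd r\Big)^{1/2}.
\]
Hence $J_k\le Ck^2\int_0^T\omega_k\dd r$. On the other hand, $\omega_k(\varrho/k)=\e^{-2k(a/\varrho+d\varrho)}$ concentrates at $\varrho=\sqrt{a/d}$ as $k\to\infty$. So for large $k$, at least half of the mass of $\omega_k$ lies in $\{r\le2\sqrt{a/d}/k\}$. This gives $J_k\ge ck^3\int_0^T\omega_k\dd r$, a contradiction.
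\end{remark}

\end{document}
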